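\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ob}{\overline{\Omega}{}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}

\title{Fujino's injectivity theorem without mixed Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's injectivity theorem for proper simple
normal crossing pairs with real boundary. The only Hodge theory used is the
classical fact that the harmonic $(0,q)$-forms on a smooth projective
variety are the antiholomorphic ones. The passage to reducible varieties and
to boundary components of coefficient one is an application of the five
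lemma.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, and varieties may be reducible. A divisor $\Sigma$ is a
simple normal crossing (snc) divisor on an snc variety $X$ if, Zariski
locally at each point,
\begin{equation}\label{snc}
X=\{x_1\cdots x_k=0\},\qquad \Sigma=\{y_1\cdots y_r=0\}|_X ,
\end{equation}
where the $x_i$ and $y_j$ are part of a regular system of parameters on a
smooth variety. We prove the following theorem.

\begin{thm}[Fujino {\cite[Theorem 1.1]{F2}}]\label{main}
Let $X$ be a proper snc variety. Let $\Delta$ be an $\R$-Cartier
$\R$-divisor on $X$ with coefficients in $[0,1]$ such that
$\Sigma=\Supp\Delta$ is an snc divisor. Let $L$ be a Cartier divisor with
$L\sim_\R K_X+\Delta$, and let $D$ be an effective Weil divisor supported in
$\Sigma$. Then the natural map
\[
H^q(X,\cO_X(L))\longrightarrow H^q(X,\cO_X(L+D))
\]
is injective for every $q$.
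\end{thm}

\subsection*{Known proofs}
For $D$ supported in the fractional part of $\Delta$, the theorem is due to
Esnault and Viehweg \cite[\S5]{EV} when $X$ is smooth, and is
\cite[Proposition 2.23]{F1} in general. Ambro \cite{A1} removed the
restriction on $D$ for smooth $X$, using the degeneration of Deligne's
logarithmic Hodge to de Rham spectral sequence.

Fujino's proof of the full statement takes a cyclic cover of $X$ and uses:
\begin{itemize}
\item cubical hyperresolutions and the Du Bois complex of a pair;
\item the mixed Hodge structure on the compactly supported cohomology of a
singular variety, and the resulting $E_1$-degeneration;
\item the theorem that quotient singularities are Du Bois, and a gluing
theorem for Du Bois singularities.
\end{itemize}
Ambro \cite{A2} and Murayama \cite{M} treat generalized normal crossings by
simplicial descent to the smooth logarithmic case, which is needed as an
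input.\footnote{The descent step is delicate. The proof of Theorem 3.2 in
the arXiv version of \cite{A2} uses a splitting which, as stated there,
would make $H^q(X,L)\to H^q(X\setminus\Sigma,L)$ surjective for smooth $X$.
That fails for $X=\mathbb P^1$, $\Delta=[0]+[\infty]$, $L=0$, $q=0$.}
For smooth $X$ there are analytic proofs through logarithmic
$\partial\bar\partial$-lemmas, by Liu, Rao and Wan \cite{LRW} for reduced
$\Delta$ and by Zhang \cite[Theorem 3.7]{Z}. Cao and P\u aun \cite{CP} and
Chan, Choi and Matsumura \cite{CCM} prove related theorems analytically, in
which $D$ may contain no log canonical center.

\subsection*{What is new}
We prove Theorem \ref{main} in full without any of the three items above.
We do not assume the smooth case, and we use no degeneration theorem for
logarithmic forms. Apart from Serre duality, GAGA, Chow's lemma and basic
sheaf theory and complex analysis, we quote two textbook facts.
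\begin{itemize}
\item[(H)] On a smooth projective variety $W$ with a K\"ahler metric, the
harmonic $(0,q)$-forms are the conjugates of the holomorphic $q$-forms.
Hence the inclusion of the complex $\Gamma(W,\Ob^\bullet_W)$ of
antiholomorphic forms in the Dolbeault complex of $\cO_W$ is a
quasi-isomorphism \cite[Chapter 0, \S\S6--7]{GH}.
\item[(R)] A projective variety with an action of a finite group has an
equivariant projective resolution of singularities \cite[Chapter 3]{K}.
\end{itemize}
The proof also gives slightly more. The hypothesis $L\sim_\R K_X+\Delta$ can
be weakened to
\begin{equation}\label{weak}
[L]=[K_X+\Delta]\ \text{ in }\Pic(X_i)\otimes\R
\quad\text{for each irreducible component $X_i$ of $X$.}
\end{equation}
This is strictly weaker: a cycle of rational curves carries non-torsion line
bundles that are trivial on every component.

\subsection*{The idea}
Suppose that $\Delta=\Sigma$ and $L=K_X+\Sigma$, and let
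$j\colon X\setminus\Sigma\to X$ be the inclusion. It is known to be enough
that $H^q(X,j_!\C)\to H^q(X,\cO_X(-\Sigma))$ is surjective. On each smooth
stratum $Z$, the map $H^q(Z,\C)\to H^q(Z,\cO_Z)$ is surjective. However,
surjectivity does not pass through Mayer--Vietoris sequences, and this is
the difficulty that mixed Hodge theory resolves in \cite{F2}.

Bijectivity does pass through them. The antiholomorphic de Rham complex
resolves $\C$, it restricts to smaller strata, and the composite
\[
H^q\Gamma(Z,\Ob_Z^\bullet)\longrightarrow H^q(Z,\C)\longrightarrow
H^q(Z,\cO_Z)
\]
is bijective. By the five lemma the composite is still bijective after the
strata are glued. Therefore its second arrow is still surjective.

Several ingredients are borrowed. The reduction in Section \ref{s:red} is
the standard one of Esnault--Viehweg and Koll\'ar, in the form used by
Fujino; see \cite{EV}, \cite[\S2.4]{KM} and \cite{F2}. The two lemmas of
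Section \ref{s:one} are classical in substance \cite{EV,T}. We prove them
directly, in a form that commutes with restriction. Harmonic $(0,q)$-forms
have been used before to show that the Mayer--Vietoris spectral sequence of
$\cO_X$ degenerates; see Stepanov \cite[Lemma 2.4]{S}, corrected after
Arapura, Bakhtary and W{\l}odarczyk \cite{ABW}. Our contribution is to use
the antiholomorphic resolution and the five lemma in place of mixed Hodge
theory in the injectivity theorem.

\section{Reduction}\label{s:red}

We assume \eqref{weak}. We may suppose that $X$ is connected, hence of pure
dimension. We may also enlarge $D$ to a multiple of the Cartier divisor
$\Sigma$.

In the coordinates \eqref{snc}, the coefficient of $\{x_i=y_j=0\}$ in
$\Delta$ is independent of $i$. Indeed, $\Delta$ is $\R$-Cartier, so this
coefficient can be read off from its restriction to
$\{x_1=\dots=x_k=0\}$. Grouping components by their coefficients, we get
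\[
\Delta=S+B,\qquad B=\sum_a b_aE_a,\qquad 0<b_a<1,
\]
where $S$ and the $E_a$ are reduced Cartier divisors with sum $\Sigma$. Put
$M=\cO_X(L-K_X-S)$.

The equations $[M]=\sum b_a[E_a]$ in the spaces $\Pic(X_i)\otimes\R$ form a
linear system in the $b_a$ that is defined over $\mathbb Q$. Its rational
solutions are dense in its real solutions. The conclusion of the theorem
does not involve the $b_a$, so we may take them rational. There is then an
integer $N\ge1$ such that $NB$ is Cartier and
\begin{equation}\label{root}
M^{N}|_{X_i}\cong\cO_X(NB)|_{X_i}\quad\text{for all }i.
\end{equation}

By Serre duality on the proper Gorenstein variety $X$, we must show that
\begin{equation}\label{dual}
H^q(X,M^{-1}(-S-D))\longrightarrow H^q(X,M^{-1}(-S))
\end{equation}
is surjective for all $q$. By GAGA we may, and from now on do, use analytic
sheaves and the classical topology. It suffices to prove the following.

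\begin{prop}\label{key}
There is a subsheaf of $\C$-vector spaces $\cC\subset M^{-1}(-S)$, with zero
stalks along $\Sigma$, such that $H^q(X,\cC)\to H^q(X,M^{-1}(-S))$ is
surjective for all $q$.
\end{prop}

Indeed, $\cC\subset M^{-1}(-S-D)$, as one sees on stalks. So the surjection
of the proposition factors through \eqref{dual}, which is therefore
surjective.

\section{One smooth stratum}\label{s:one}

In this section $Z$ is a smooth connected proper variety of dimension $n$,
and $M$ is a line bundle on $Z$. We are given a section $s$ of $M^N$ with
divisor $NB$, where $B$ is a $\mathbb Q$-divisor, possibly zero, with snc
support $E$ and coefficients in $(0,1)$. Near any point we can choose
coordinates $y_1,\dots,y_n$ centered there and a frame $e$ of $M$ such that
\[
s=fe^N,\qquad f=y_1^{Nb_1}\cdots y_r^{Nb_r},\qquad 0<b_j<1 .
\]
Put $\Lambda^q=\Omega_Z^q(\log E)(-E)$. Its sections are the forms whose
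coefficients in the \emph{logarithmic frame}, built from
$dy_1/y_1,\dots,dy_r/y_r,dy_{r+1},\dots,dy_n$, are holomorphic and divisible
by $y_1\cdots y_r$. Note that $\Lambda^n=\Omega^n_Z$.

For $U\subset Z$ open, let $\cA_Z^q(U)$ be the space of $M^{-1}$-valued
$(0,q)$-forms on $U\setminus E$ which, near each point of $U$, can be
written as
\[
\omega^\dagger:=|f|^{-2/N}\,\overline\omega\otimes e^{-1}
\qquad\text{with }\omega\in\Lambda^q.
\]
Replacing $e$ by another frame $ue$ has the same effect as replacing
$\omega$ by $u\omega$, so the sheaf $\cA_Z^q$ is well defined. It does not
change if $s$ is multiplied by a nonzero constant. Hence it depends only on
$M$ and $B$.

Away from $E$, a local branch of $f^{1/N}$ gives a holomorphic frame
$s^{-1/N}=f^{-1/N}e^{-1}$ of $M^{-1}$, and
\begin{equation}\label{flat}
\omega^\dagger=\overline{f^{-1/N}\omega}\otimes s^{-1/N}.
\end{equation}
It follows that $\bar\partial(\omega^\dagger)=(\nabla\omega)^\dagger$, where
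$\nabla\omega=d\omega-\sum_j b_j\,(dy_j/y_j)\wedge\omega$. Since $\nabla$
preserves $\Lambda^\bullet$, we obtain a complex
$(\cA_Z^\bullet,\bar\partial)$. Let $\cC_Z=\ker(\cA_Z^0\to\cA_Z^1)$.

\begin{lem}\label{local}
The complex $\cA_Z^\bullet$ is a resolution of $\cC_Z$. The stalks of
$\cC_Z$ are $\C\cdot s^{-1/N}$ away from $E$, and zero on $E$.
\end{lem}

\begin{proof}
Away from $E$, this follows from \eqref{flat} and the holomorphic Poincar\'e
lemma. At a point of $E$, let $\iota$ be contraction with
$\xi=y_1\,\partial/\partial y_1$. It preserves $\Lambda^\bullet$, and
Cartan's formula gives
\[
\nabla\iota+\iota\nabla=\operatorname{Lie}_\xi-b_1 .
\]
In the logarithmic frame, this operator multiplies a monomial of degree $m$
in $y_1$ by $m-b_1\ge 1-b_1>0$. So it is bijective on the stalk of
$\Lambda^\bullet$. A complex with a null-homotopic automorphism is exact.
\end{proof}

Sections of $\cC_Z$ are thus holomorphic and vanish near $E$, so
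$\cC_Z\subset M^{-1}$. The two inclusions
$\cA_Z^\bullet\leftarrow\cC_Z\to M^{-1}$ define a map
\[
\theta_Z\colon\ H^q\Gamma(Z,\cA_Z^\bullet)\longrightarrow
\mathbb H^q(Z,\cA_Z^\bullet)\cong H^q(Z,\cC_Z)\longrightarrow H^q(Z,M^{-1}).
\]
For a smooth projective $W$, the inclusions
$\Ob_W^\bullet\leftarrow\C\to\cO_W$ define $\theta_W$ in the same way. The
inclusion of $\Ob_W^\bullet$ in the Dolbeault resolution extends
$\C\to\cO_W$, so (H) says that $\theta_W$ is bijective.

\begin{lem}\label{hodge}
The map $\theta_Z$ is bijective for all $q$.
\end{lem}

\begin{proof}
By Chow's lemma there is a birational morphism $\rho\colon Z'\to Z$ with
$Z'$ projective. Let $W$ be a $\mu_N$-equivariant projective resolution of
the cyclic cover $\{v\in\rho^*M: v^N=\rho^*s\}$. It may be disconnected. We
get a morphism $g\colon W\to Z$ of degree $N$ and a tautological section $t$
of $g^*M$, with $t^N=g^*s$ and $\zeta^*t=\zeta t$ for $\zeta\in\mu_N$.
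Locally write $t=\tau\,g^*e$, so that $\tau^N=g^*f$.

Outside a subset of $Z$ of codimension at least two, $g$ is finite, so it is
the normalization of the cover $\tau^N=f$. There it is a principal
$\mu_N$-cover away from $E$, and it has the form
$(w,y_2,\dots,y_n)\mapsto(w^m,y_2,\dots,y_n)$ over general points of $E$.
We claim that for a chart $U$ and a holomorphic $q$-form $\omega$ on
$U\setminus E$,
\begin{equation}\label{ext}
\omega\in\Lambda^q(U)\iff g^*\omega/\tau\ \text{ is holomorphic on }g^{-1}(U).
\end{equation}

Let $\omega\in\Lambda^q(U)$. Let $F$ be a component of $g^{-1}(E\cap U)$,
and let $m_j$ be the order of $g^*y_j$ along $F$. The pullback of a
logarithmic form has at most a simple pole along $F$. The order of
$g^*(y_1\cdots y_r)/\tau$ along $F$ is the integer
$\sum_{j\le r}(1-b_j)m_j$, which is positive. So $g^*\omega/\tau$ has no
poles.

Conversely, let $g^*\omega/\tau$ be holomorphic. Over a general point of
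$E$, the form $g^*\omega$ is then divisible by $w$. Since
$g^*(dy_1/y_1)=m\,dw/w$, the coefficients of $\omega$ in the logarithmic
frame tend to zero along $E$ there. The extension theorems of Riemann and
Hartogs give $\omega\in\Lambda^q(U)$. This proves \eqref{ext}.

For an $M^{-1}$-valued form $\alpha$, put $T\alpha=t\cdot g^*\alpha$. Then
$T$ commutes with $\bar\partial$, and
\[
T(\omega^\dagger)=\tau|\tau|^{-2}\,\overline{g^*\omega}
=\overline{g^*\omega/\tau}.
\]
By \eqref{ext}, $T$ maps the diagram
$\cA_Z^\bullet\leftarrow\cC_Z\to M^{-1}$ to the diagram
$\Ob_W^\bullet\leftarrow\C\to\cO_W$. We obtain a commutative square
\[
\begin{CD}
H^q\Gamma(Z,\cA_Z^\bullet) @>{\theta_Z}>> H^q(Z,M^{-1})\\
@V{T}VV @VV{T}V\\
H^q\Gamma(W,\Ob_W^\bullet)_\chi @>{\theta_W}>{\cong}> H^q(W,\cO_W)_\chi ,
\end{CD}
\]
where the subscript $\chi$ denotes the direct summand on which every
$\zeta^*$ acts as multiplication by $\zeta$. It remains to show that the
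left arrow is bijective and the right arrow is injective.

\emph{The left arrow.} If $\bar\eta\in\Gamma(W,\Ob_W^q)_\chi$, then
$\tau\eta$ is $\mu_N$-invariant. By descent and Hartogs' theorem,
$\tau\eta=g^*\omega$ for a unique holomorphic form $\omega$ on
$U\setminus E$. By \eqref{ext}, $\omega\in\Lambda^q(U)$. So $\bar\eta$ has a
unique preimage under $T$ locally on $Z$, and hence globally. Thus $T$ is an
isomorphism of complexes
$\Gamma(Z,\cA_Z^\bullet)\to\Gamma(W,\Ob_W^\bullet)_\chi$.

\emph{The right arrow.} Let $\alpha$ be a smooth Dolbeault representative of
a nonzero class in $H^q(Z,M^{-1})$. By Serre duality there is a smooth
$\bar\partial$-closed $M$-valued $(n,n-q)$-form $\beta$ with
$\int_Z\alpha\wedge\beta\ne0$. Since $\Lambda^n=\Omega_Z^n$, \eqref{ext}
shows that $g^*\beta/t$ is a smooth $\bar\partial$-closed form on $W$. Now
\[
\int_W T\alpha\wedge (g^*\beta/t)=N\int_Z\alpha\wedge\beta\neq0,
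\]
so $T\alpha$ is not $\bar\partial$-exact.
\end{proof}

\section{Gluing: proof of Proposition \ref{key}}

We return to the notation of Section \ref{s:red}. List the irreducible
components of $X$ and those of $S$ together as $Z_1,\dots,Z_l$. Call
$I\subset\{1,\dots,l\}$ \emph{admissible} if some $Z_i$ with $i\in I$ is a
component of $X$, and put $Z_I=\bigcap_{i\in I}Z_i$.

In the coordinates \eqref{snc}, $Z_I$ is a coordinate subspace, and the
coordinates that define it do not occur in $B$. So $Z_I$ is smooth and
proper, and $B|_{Z_I}$ has snc support and coefficients in $(0,1)$. By
\eqref{root}, Section \ref{s:one} applies to each connected component of
$Z_I$. It gives inclusions
\begin{equation}\label{span}
\cA^\bullet_{Z_I}\longleftarrow\cC_{Z_I}\longrightarrow M^{-1}|_{Z_I},
\end{equation}
which we regard as maps of sheaves on $X$. These are compatible with
restriction of forms from $Z_I$ to $Z_J$ for $J\supset I$. Indeed, $s$
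restricts to a valid choice of $s$, sections of $\Lambda^q$ restrict to
sections of $\Lambda^q$, and the formula for $\omega^\dagger$ commutes with
restriction.

For each of the three families $\mathcal F=(\mathcal F_I)$ in \eqref{span},
form the \v Cech complex
\[
K^p(\mathcal F)=\bigoplus_{\substack{I\text{ admissible}\\|I|=p+1}}
\mathcal F_I,\qquad
(\delta c)_{i_0\dots i_{p+1}}=\sum_\nu(-1)^\nu
c_{i_0\dots\widehat{i_\nu}\dots i_{p+1}}\big|_{Z_{i_0\dots i_{p+1}}},
\]
where $c_I=0$ if $I$ is not admissible. Denote these complexes by
$K_\cA$ (the total complex), $K_\cC$ and $K_M$. We have maps of complexes
$K_\cA\leftarrow K_\cC\to K_M$. The first is a quasi-isomorphism by
Lemma \ref{local}.

\begin{lem}\label{mv}
The complex $K_M$ resolves $M^{-1}(-S)$. Its subcomplex $K_\cC$ resolves a
subsheaf $\cC\subset M^{-1}(-S)$ with zero stalks along $\Sigma$.
\end{lem}

\begin{proof}
Fix $x\in X$, trivialize $M$ near $x$, and expand in power series in
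coordinates as in \eqref{snc}. The differential of $K_M$ acts on each
monomial $u$ separately. Let $P$ be the set of $i$ such that $x\in Z_i$ and
$u|_{Z_i}\ne0$. Let $P'\subset P$ consist of the indices of components of
$S$. The monomial $u$ is nonzero on the germ of $Z_I$ exactly when
$I\subset P$. So the $u$-part of $K_M$ is the cochain complex of the simplex
with vertex set $P$, relative to its face $P'$.

This complex is exact unless $P\ne\emptyset=P'$, and in that case its
cohomology is $\C$ in degree zero. That case occurs precisely for the
monomials that are nonzero on $X$ and vanish on $S$. There are only finitely
many pairs $(P,P')$, so the computation holds for convergent series. This
proves the first claim.

If $x\in\Supp B$, the stalk of $K_\cC$ at $x$ is zero by Lemma \ref{local}.
Otherwise, evaluation at $x$ identifies the stalk of each $\cC_{Z_I}$ with
$x\in Z_I$ with the fiber of $M^{-1}$ at $x$, compatibly with restriction.
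So the stalk of $K_\cC$ is the complex above for $u=1$. Its cohomology lies
in degree zero, and vanishes if $x\in S$.
\end{proof}

Now consider the composite
\[
\Theta\colon\ H^q\Gamma(X,K_\cA)\longrightarrow\mathbb H^q(X,K_\cA)\cong
\mathbb H^q(X,K_\cC)\longrightarrow\mathbb H^q(X,K_M).
\]
Filter the three complexes by the subcomplexes $F^p$ consisting of the terms
with $|I|>p$. The same formula defines $\Theta$ for each $F^p$ and each
$F^p/F^{p+1}$. The sequences
\[
0\to F^{p+1}\to F^p\to F^p/F^{p+1}\to0
\]
split in each degree, so they remain exact after applying $\Gamma(X,-)$.
Hence all four terms in $\Theta$ have long exact sequences, and $\Theta$
commutes with them by naturality.

On $F^p/F^{p+1}$, the map $\Theta$ is, up to a shift of degree, a direct sum
of maps $\theta_Z$. It is therefore bijective by Lemma \ref{hodge}. Since
$F^l=0$, the five lemma and descending induction on $p$ show that $\Theta$
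is bijective on $F^0$, the whole complex.

In particular, the last arrow of $\Theta$ is surjective. By Lemma \ref{mv},
this arrow is
\[
H^q(X,\cC)\longrightarrow H^q(X,M^{-1}(-S)).
\]
This proves Proposition \ref{key}, and hence Theorem \ref{main} under the
weaker hypothesis \eqref{weak}. \qed

\end{document}
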